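# Finding Rumor Sources on Random Trees Without Limit Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah and Zaman showed that rumor centrality finds the source of a rumor on a supercritical random tree with probability bounded away from zero, for general spreading times. Their proof rests on the limit theorem for age-dependent branching processes. We give a short proof from first principles, which compares the size of one infected branch at two times a fixed distance apart. It needs no density for the spreading times and no moment of the offspring distribution beyond the mean. The conclusion also holds on the event that the tree is infinite.

## 1. Introduction

A rumor starts at one node of a tree and crosses each edge after a random delay. An observer sees the infected nodes, but not their infection times, and must name the source. Rumor centrality picks a node around which the infected tree is balanced. It succeeds if each branch at the source holds less than half of the infected nodes.

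On an expanding tree the branch sizes do not concentrate, since an early delay changes them by a constant factor forever. Detection needs much less than concentration, however. Three or more numbers in a common window $[x,2x)$ are already balanced. So it suffices to find, for each time, some such window that contains the size of a branch with probability bounded below. We do this without locating the window or finding the growth rate.

### 1.1. Related Work

Shah and Zaman (2011) introduced rumor centrality and characterized its maximizers by the balance condition. Shah and Zaman (2016) proved the theorem on random trees that is our subject. They apply the limit theorem for age-dependent branching processes (Athreya and Ney 1972) to the boundary of each infected branch, and choose a window from the limit law. A law of large numbers then takes them from the boundary to the branch itself. We keep their reduction to a common window and replace the rest.

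The limit theorem they quote assumes $\mathbf E[\eta\log\eta]<\infty$ for the offspring number $\eta$, although their statement assumes only a finite mean. Without the extra condition, the population divided by its mean tends to zero in probability (Athreya 1969). One can turn instead to the Seneta–Heyde theorems of Cohn (1982, 1985), Schuh (1982) and Biggins and Kyprianou (1997). These supply another normalization, but the difficulty then lies in the quoted theorem. Branching process limits also underlie the work of Jog and Loh (2016) and Banerjee and Bhamidi (2022) on root finding in growing trees.

Our method adapts the argument of Dekking and Host (1991) for extremes of branching random walks; see also Benjamini and Zeitouni (2010). Their idea is that a quantity cannot be very spread out if it dominates the maximum of independent copies of its recent past and yet increases slowly. We apply it to the logarithm of the branch size. We use tail probabilities in place of means, as Bramson and Zeitouni (2009) do for other recursions, and we take a quantile as the scale, as Cohn does. A first-moment estimate supplies the slow increase.

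### 1.2. Summary of Results

We prove the random tree theorem of Shah and Zaman (2016), Theorem 3.2 in the arXiv version, at full strength and for arbitrary positive spreading times. The proof quotes no result on branching processes and no lemma from their papers. Their companion results on regular trees, error tails and geometric trees are not treated here.

## 2. Model, Problem Statement and Rumor Centrality

### 2.1. Model

The root of a random tree $\mathcal G$ has $\eta_0$ children. Every other node has a number of children distributed as $\eta$, and we write $m=\mathbf E[\eta]$. Each edge carries a spreading time in $(0,\infty)$ with distribution function $F$. All these variables are independent.

The rumor starts at the root at time $0$ and follows the susceptible-infected (SI) model. That is, node $v$ is infected at time $\tau(v)$, the sum of the spreading times on the path from the root to $v$. The observer sees the tree $G(t)$ formed by the nodes with $\tau(v)\le t$.

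### 2.2. Rumor Centrality: An Estimator

Let $G$ be a tree with $n$ nodes. Let $T^v_w$ be the number of nodes in the subtree at $w$ when $G$ is rooted at $v$. The rumor centrality of $v$ is

$$R(v,G)=\frac{n!}{\prod_{w\in G}T^v_w}.$$

The estimator returns a maximizer of $R(\cdot,G(t))$, with ties broken uniformly at random. We write $C^1_t$ for the event that it returns the root.

## 3. Main Result

**Theorem 3.1.** *Suppose that $\mathbf P(\eta_0\ge3)>0$ and $1<m<\infty$. For every spreading time distribution on $(0,\infty)$,*

$$\liminf_{t\to\infty}\mathbf P(C^1_t)\ \ge\ \liminf_{t\to\infty}\mathbf P\big(C^1_t\cap\{\mathcal G\text{ is infinite}\}\big)\ >\ 0.$$

Shah and Zaman's theorem is the positivity of the left side when the spreading times have an absolutely continuous density. The middle term shows that the bound is not an artifact of trees that die out.

## 4. Proofs

### 4.1. Setup and Notation

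A *branch* consists of a child $u$ of the root, the edge leading to $u$, and all descendants of $u$. Let $T(t)$ be the number of its nodes infected by time $t$. Given $\eta_0=d$, the branch sizes $T_1(t),\dots,T_d(t)$ are independent copies of $T(t)$.

For a node $v$ of a branch, let $N_v(r)$ count the nodes $w$ in the subtree at $v$, including $v$, with $\tau(w)-\tau(v)\le r$. Let $X,X_1,X_2,\dots$ be independent spreading times. Since $X>0$, some $\theta>0$ satisfies $m\,\mathbf E[e^{-\theta X}]<1$. Summing over generations and using Markov's inequality gives

$$M(r):=\mathbf E[N_u(r)]=\sum_{k\ge0}m^k\,\mathbf P(X_1+\dots+X_k\le r)\le e^{\theta r}\sum_{k\ge0}\big(m\,\mathbf E[e^{-\theta X}]\big)^k<\infty. \tag{4.1}$$

In particular $T(t)\le N_u(t)$ is almost surely finite, and so is $G(t)$.

### 4.2. Proof of Theorem 3.1

We use two statements, both proved below. The first is due to Shah and Zaman (2011).

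**Lemma 1.** *Let $G$ be a tree with $n$ nodes. If every component of $G-v$ has fewer than $n/2$ nodes, then $v$ is the unique maximizer of $R(\cdot,G)$.*

**Proposition 1.** *There are constants $\gamma,\kappa>0$ such that for every large $t$ there is a number $x\ge\kappa t$ with*

$$\mathbf P\big(x\le T(t)<2x\big)\ge\gamma.$$

Fix $d\ge3$ with $\mathbf P(\eta_0=d)>0$. For large $t$, take $x$ from Proposition 1. Let $A_t$ be the event that $\eta_0=d$ and all $d$ branch sizes at time $t$ lie in $[x,2x)$. By independence,

$$\mathbf P(A_t)\ge\mathbf P(\eta_0=d)\,\gamma^d.$$

On $A_t$ each branch is smaller than any two others together, so it holds less than half of $G(t)$. Lemma 1 gives $A_t\subset C^1_t$.

On $A_t$ we also have $|\mathcal G|\ge\kappa t$. Since $\mathbf P(\kappa t\le|\mathcal G|<\infty)\to0$, it follows that

$$\liminf_{t\to\infty}\mathbf P\big(C^1_t\cap\{\mathcal G\text{ is infinite}\}\big)\ge\mathbf P(\eta_0=d)\,\gamma^d>0. \qquad\square$$

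### 4.3. Proof of Proposition 1

Fix $s$ with $mF(s)>1$. By dominated convergence, $\mathbf E[1-(1-p)^\eta]/p\to m$ as $p\downarrow0$. We can therefore fix $p\in(0,1)$ and $\delta>0$ with

$$F(s)\,\mathbf E\big[1-(1-p)^\eta\big]=p+2\delta.$$

**Step 1: Waiting for time $s$ raises a tail probability.** For all $t,x\ge0$,

$$\mathbf P\big(T(t)\ge x\big)\ge p\quad\Longrightarrow\quad\mathbf P\big(T(t+s)\ge x+1\big)\ge p+2\delta. \tag{4.2}$$

Indeed, the top node $u$ is infected by time $s$ with probability $F(s)$. Independently of this, $\eta$ independent copies of the branch hang below $u$. Each has probability at least $p$ of containing $x$ or more infected nodes $t$ time units after $u$ is infected. If $u$ is infected by time $s$ and at least one copy does so, then $T(t+s)\ge x+1$. This proves (4.2).

Starting from $\mathbf P(T(0)\ge0)=1$, induction on (4.2) gives

$$\mathbf P\big(T(t)\ge k\big)\ge p\qquad\text{for all integers }k\ge0\text{ and all }t\ge ks. \tag{4.3}$$

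**Step 2: Waiting for time $s$ multiplies the size by a bounded amount.** Put $C=(1+m)M(s)$, which is finite by (4.1). For all $t\ge0$ and $x\ge1$,

$$\mathbf E\big[T(t+s)\,\mathbf 1\{T(t)\le x\}\big]\le Cx. \tag{4.4}$$

Call a node $v$ of the branch *early* if $T(\tau(v))\le x$. There are at most $x$ early nodes, because any finite set of them is fully infected when its last member is. Put

$$D_v=\sum_{w\text{ child of }v}N_w(s).$$

This variable has mean $mM(s)$ and depends only on the tree and the spreading times below $v$. Whether $v$ is early does not depend on these, since all proper descendants of $v$ are infected strictly after $v$. Label the potential nodes by finite sequences of positive integers, as usual. Summing over labels gives

$$\mathbf E\Big[\sum_{v\text{ early}}D_v\Big]=mM(s)\sum_v\mathbf P(v\text{ is present and early})\le mM(s)\,x.$$

Now suppose $T(t)\le x$, so that every node of the branch infected by time $t$ is early. Take a node $z$ of the branch infected by time $t+s$. Let $w$ be the first node on the path from $u$ to $z$ with $\tau(w)>t$, and let $w=z$ if there is none. Then $z$ is counted by $N_w(s)$, and $w$ is either $u$ or the child of an early node. Hence

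$$T(t+s)\,\mathbf 1\{T(t)\le x\}\le N_u(s)+\sum_{v\text{ early}}D_v.$$

The right side has mean at most $M(s)(1+mx)\le Cx$, which proves (4.4).

**Step 3: Choosing the window.** Fix an integer $L\ge1$ with $C2^{-L}\le\delta$, and let $t\ge2^Ls$. Let $j$ be the largest integer with

$$\mathbf P\big(T(t)\ge2^j\big)\ge p.$$

By (4.3) and the finiteness of $T(t)$, this integer exists and satisfies $j\ge L$ and $2^{j+1}>t/s$. Apply (4.2), and then Markov's inequality together with (4.4) for $x=2^{j-L}$:

$$p+2\delta\ \le\ \mathbf P\big(T(t+s)\ge2^j\big)\ \le\ \mathbf P\big(T(t)>2^{j-L}\big)+\frac{C\,2^{j-L}}{2^j}\ \le\ \mathbf P\big(T(t)\ge2^{j-L}\big)+\delta.$$

On the other hand, $\mathbf P(T(t)\ge2^{j+1})<p$ by the choice of $j$. Subtracting, we obtain

$$\mathbf P\big(2^{j-L}\le T(t)<2^{j+1}\big)\ge\delta.$$

This range is the union of $L+1$ windows $[x,2x)$, each with $x\ge2^{j-L}>t/(2^{L+1}s)$. One of them has probability at least $\delta/(L+1)$. The proposition follows with $\gamma=\delta/(L+1)$ and $\kappa=1/(2^{L+1}s)$. $\square$

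### 4.4. Proof of Lemma 1

Let $y$ and $z$ be neighbors, and let $a$ be the number of nodes on the $z$ side of the edge between them. Moving the root from $y$ to $z$ changes only the subtree sizes at $y$ and $z$, from $(n,a)$ to $(n-a,n)$. Therefore

$$\frac{R(z,G)}{R(y,G)}=\frac{a}{n-a}.$$

At each step of a path leading away from $v$, the side ahead lies within one component of $G-v$, so $a<n/2$. Thus $R(\cdot,G)$ strictly decreases along every such path. $\square$

## 5. Conclusion

Positive detection probability on random trees follows from two estimates over a fixed time step. Supercriticality raises a tail probability of the branch size by a fixed amount, while a finite mean limits how fast the size can grow. Together they place a fixed amount of probability in a window $[x,2x)$, and three or more branches in that window identify the source. The resulting lower bound is explicit but crude, and the argument does not address whether $\mathbf P(C^1_t)$ converges.
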